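\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\bbA}{\mathbb A}\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}\newcommand{\bbG}{\mathbb G}
\newcommand{\bbI}{\mathbb I}\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\perf}{\mathrm{perf}}\newcommand{\Spec}{\mathrm{Spec}}
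\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\id}{\mathrm{id}}
\newcommand{\too}{\longrightarrow}
\newcommand{\isoto}{\stackrel{\simeq}{\too}}
\newcommand{\tS}{\widetilde{S}}\newcommand{\hR}{\widehat{R}}

\begin{document}
\title{Motivic concentration for singular quotient stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a diagonalizable group $G$ act on a quasi-compact separated (derived) algebraic space $X$, with arbitrary singularities and over an arbitrary ring. We prove that restriction to the derived fixed locus becomes invertible on \emph{every} finitary localizing invariant of $[X/G]$, with coefficients in any linear category, once explicit elements of the representation ring are inverted. In characteristic zero we extend this to non-abelian groups acting linearly on quasi-projective schemes. We also show that concentration holds for all additive invariants of equivariant complete intersections, and fails for additive invariants of general singular schemes.
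\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Let $k$ be a commutative ring and $\cX$ a stack over $\bullet:=\Spec(k)$. An \emph{$\cX$-linear category} is a small idempotent-complete stable $\infty$-category with an action of the category of perfect complexes $\perf(\cX)$. For $\cX=\bullet$ these are the dg categories over $k$, up to Morita equivalence.

A \emph{finitary localizing invariant over $\cX$} is a functor $E$ from $\cX$-linear categories to a presentable stable $\infty$-category which sends exact sequences to cofiber sequences and preserves filtered colimits; see \S\ref{sub:linear}. Non-connective $K$-theory, homotopy $K$-theory, cyclic homology and (topological) Hochschild homology are examples. So is $E(\cC\otimes_{\cX}-)$, for any such $E$ and any $\cX$-linear category of coefficients $\cC$. Given $\cY\to\cX$, we write $E(\cY)$ for $E(\perf(\cY))$.

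Let $G$ be a diagonalizable group $k$-scheme of finite type, $R(G):=\bbZ[G^\vee]$ its representation ring, and $H$ a closed diagonalizable subgroup. Call a character of $G$ \emph{moving} if it is non-trivial on $H$, and let $S_H\subset R(G)$ be the multiplicative set generated by the elements $1-\chi$ with $\chi$ moving. For a \emph{smooth} $G$-scheme $X$ over a field, Tabuada and Van den Bergh \cite[Thm.~1.2]{TV} proved that
\begin{equation}\label{eq:TV}
S_H^{-1}E([X/G])\isoto S_H^{-1}E([X^H/G])
\end{equation}
for every additive invariant $E$, extending Thomason's theorem in $K$-theory \cite{Tho}.

Our aim is to remove the smoothness assumption. For this, $X^H$ must be replaced by the \emph{derived fixed locus} $\iota\colon X^{hH}\hookrightarrow X$; see \S\ref{sub:fixed}. Its classical truncation is $X^H$, and the two agree when $X$ is smooth. Let $\Pi$ be the set of positive integers none of whose prime factors is invertible in $k$, and let $\tS_H$ be the multiplicative set generated by the elements $1-\chi^m$ with $\chi$ moving and $m\in\Pi$. Note that
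\[
\tS_H=S_H\quad\text{whenever $H$ is smooth over $k$},
\]
because the torsion of $H^\vee$ then has order invertible in $k$. This covers all tori, and all $H$ in characteristic zero. Our main result is the following.

\begin{theorem}[Concentration for singular spaces]\label{thm:main}
Let $X$ be a quasi-compact separated derived algebraic space over $k$ with a $G$-action. For every finitary localizing invariant $E$ over $[X/G]$, pull-back along $\iota$ induces an equivalence
\[
\tS_H^{-1}E([X/G])\isoto \tS_H^{-1}E([X^{hH}/G])\,.
\]
\end{theorem}

Earlier concentration theorems for singular $X$ rest on special properties of the invariant. Thomason \cite{Tho} treats $G$-theory, using d\'evissage. Khan--Ravi \cite{KR2} and Haution \cite{Hau} treat homotopy invariant theories that come from a six functor formalism, such as homotopy $K$-theory. Chen \cite{Chen} studies Hochschild and periodic cyclic homology in characteristic zero by means of derived loop spaces. Theorem \ref{thm:main} asks for no homotopy invariance, multiplicativity or connectivity property of $E$.

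\begin{example}[Motives]
Taking for $E$ the universal finitary localizing invariant \cite{BGT,HSS}, we obtain an isomorphism of noncommutative motives. It holds already in the category of motives relative to $[X/G]$.
\end{example}

\begin{example}[Sheaves of dg algebras]
For every quasi-coherent sheaf of dg algebras $\mathcal H$ on $[X/G]$, possibly unbounded in both directions, we have
\[
\tS_H^{-1}K_\ast([X/G];\mathcal H)\simeq \tS_H^{-1}K_\ast([X^{hH}/G];\iota^\ast\mathcal H)\,.
\]
\end{example}

\begin{example}[The case $H=G$]\label{ex:HG}
The category $\perf([X^{hG}/G])$ is a direct sum of copies of $\perf(X^{hG})$, indexed by $G^\vee$. Hence, for every spectrum-valued finitary localizing invariant of dg categories,
\[
\tS_G^{-1}E_\ast([X/G])\simeq E_\ast(X^{hG})\otimes_\bbZ\tS_G^{-1}R(G)\,.
\]
\end{example}

\subsection*{Non-abelian groups}
Given a semisimple element $g$ of a complex linear algebraic group $G$, let $\hR(G)_g$ be the completion of $R(G)\otimes\bbC$ at the ideal of virtual characters that vanish at $g$.

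\begin{theorem}[Non-abelian concentration]\label{thm:nonabelian}
Let $k$ be a field of characteristic zero, $G$ a linear algebraic group, $V$ a finite-dimensional representation, and $X\subset\bbP(V)$ a $G$-stable locally closed subscheme. Let $E$ be a spectrum-valued finitary localizing invariant over $[X/G]$.
\begin{itemize}
\item[(i)] Suppose that $G$ is a product of general linear groups, with diagonal torus $T$. Let $H\subset T$ be a closed subgroup and $L$ its centralizer in $G$. Then
\[
E_\ast([X/G])\otimes_{R(G)}S_H^{-1}R(T)\isoto E_\ast([X^{hH}/L])\otimes_{R(L)}S_H^{-1}R(T)\,.
\]
\item[(ii)] Suppose that $k=\bbC$ and $G$ is arbitrary. Let $g\in G$ be semisimple, $H$ the Zariski closure of $\langle g\rangle$, and $Z$ the centralizer of $g$. Then
\[
E_\ast([X/G])\otimes_{R(G)}\hR(G)_g\isoto E_\ast([X^{hH}/Z])\otimes_{R(Z)}\hR(Z)_g\,.
\]
\end{itemize}
\end{theorem}

The model for (ii) is the non-abelian completion theorem of Edidin and Graham in $G$-theory \cite[Thm.~4.3]{EG2}. For related results in $K$-theory and cyclic homology, see \cite{Chen,KN}.

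\subsection*{Additive invariants}
The isomorphism \eqref{eq:TV} holds for all additive invariants, as an isomorphism of ind-objects, and also for non-smooth $H$. All three features persist for complete intersections.

\begin{theorem}\label{thm:lci}
Let $k$ be a field, $G$ a smooth diagonalizable group, and $H\subset G$ any closed subgroup. Let $X$ be the derived zero locus of an invariant section of an equivariant vector bundle on a smooth separated $G$-scheme of finite type. For every additive invariant $E$ of dg categories, in the sense of \cite[\S2.2]{TV}, pull-back is an isomorphism of ind-objects $S_H^{-1}E([X/G])\simeq S_H^{-1}E([X^{hH}/G])$.
\end{theorem}

In the generality of Theorem \ref{thm:main}, each departure from \eqref{eq:TV} is forced.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $G=\bbG_m$, so that $R(G)=\bbZ[\chi^{\pm1}]$. In \textup{(i)--(iii)}, let $k=\bbC$ and $H=G$.
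\begin{itemize}
\item[(i)] Theorem \ref{thm:main} fails with $X^H$ in place of $X^{hH}$, already for Hochschild homology and the curve $xy=0$.
\item[(ii)] There is a finite $k$-scheme $X$ with $X^{hH}=\bullet$ for which Theorem \ref{thm:main} fails for a non-finitary localizing invariant of dg categories. For the same $X$, the ind-object version fails for Hochschild homology.
\item[(iii)] Theorem \ref{thm:main} fails for finitary additive invariants over $[X/G]$.
\item[(iv)] Let $k$ be a field of characteristic $p$ and $H=\mu_p$. If Theorem \ref{thm:main} holds with a multiplicative set $S\supset S_H$ in place of $\tS_H$, then $S$ contains a multiple of $1-\chi^{p^i}$ for every $i$. In particular, $S\neq S_H$.
\end{itemize}
\end{theorem}

\begin{remark}
The counterexamples in (iii) and (iv) use a derived scheme and a category of coefficients. We do not decide whether, for non-smooth $H$, the set $S_H$ suffices for all finitary localizing invariants without coefficients. Over an $\bbF_p$-algebra it does suffice when $E_\ast$ is $p$-power torsion, since $1-\chi^{p^i}\equiv(1-\chi)^{p^i}$ modulo $p$.
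\end{remark}

\subsection*{Proofs}
The inverse of \eqref{eq:TV} is built from $\iota_\ast$. For singular $X$ this functor does not preserve perfect complexes, so a different argument is needed. Locally, $X^{hH}$ is obtained from $X$ by attaching cells of moving weight, in general infinitely many. We show in \S\ref{sec:cells} that each attachment becomes invertible on all finitary localizing invariants.

The essential case is that of an exterior algebra. There the error term is the reduced invariant of a divided power version of the Jordan plane $k\langle x,y\rangle/(yx-xy-x^2)$. On this term, $\chi$ acts through an automorphism that belongs to a one-parameter group. We prove that such automorphisms act locally quasi-unipotently. The description of the error term is an explicit instance of the method of Land and Tamme \cite{LT}.

\section{Preliminaries}
Tensor products, fiber products and symmetric algebras are derived. Derived schemes are modelled on simplicial commutative rings.

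\subsection{Linear categories and localizing invariants}\label{sub:linear}
Let $\cV$ be a small idempotent-complete stably symmetric monoidal $\infty$-category all of whose objects are dualizable, such as $\perf(\cX)$. We define $\cV$-linear categories and finitary localizing invariants over $\cV$ as in \S\ref{sec:intro}. A sequence $\cC'\to\cC\to\cC''$ is \emph{exact} if $\cC'\to\cC$ is fully faithful and $\cC''$ is the idempotent completion of $\cC/\cC'$. We then call $\cC$ an \emph{extension} of $\cC''$ by $\cC'$. Tensor products over $\cV$ and restriction of scalars preserve exact sequences and filtered colimits; see \cite{HSS}.

A localizing invariant is additive on cofiber sequences of $\cV$-linear functors. In particular, $K_0(\cV)$ acts on $E(\cC)$. For a countable multiplicative set $S\subset K_0(\cV)$, the object $S^{-1}E(\cC)$ is the telescope of a sequence of elements of $S$ in which each occurs infinitely often. If $E$ takes values in spectra, its homotopy groups are $S^{-1}E_\ast(\cC)$.

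\subsection{Derived categories of quotient stacks}\label{sub:stacks}
We use quotients $[X/G]$ of two kinds:
\begin{itemize}
\item[(a)] $G$ is diagonalizable and $X$ is quasi-compact and separated;
\item[(b)] $k$ is a field of characteristic zero, $G$ is a linear algebraic group, and $X$ is affine over a $G$-stable subscheme of some $\bbP(V)$.
\end{itemize}
In both cases $\cD_{\mathrm{qc}}([X/G])=\mathrm{Ind}(\perf([X/G]))$; see \cite[Thm.~A.3.2]{BKRS} and \cite[\S3.3]{BFN}. By \cite[Thm.~4.7]{BFN}, such stacks satisfy
\begin{equation}\label{eq:BFN}
\perf(\cY)\otimes_{\perf(\cX)}\perf(\cY')\simeq\perf(\cY\times_\cX\cY')\,.
\end{equation}

In case (a) there is an equivariant Nisnevich cover $W\to X$ with $W$ affine \cite[Thm.~2.14]{KR1}. Thus there are $G$-stable quasi-compact opens $\emptyset=U_0\subset\dots\subset U_r=X$ and $W_i\subset W$ such that $W_i\to U_i$ is an \'etale neighborhood of $Z_i:=U_i\setminus U_{i-1}$. Compact generation with supports and \'etale excision (see \cite[\S2]{KR1}) give exact sequences of $[X/G]$-linear categories
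\begin{equation}\label{eq:scallop}
\perf_{Z_i}([W_i/G])\too\perf([U_i/G])\too\perf([U_{i-1}/G])\,.
\end{equation}

\subsection{$S$-equivalences}
Let $S\subset K_0(\cV)$ be a countable multiplicative set. A $\cV$-linear functor $f$ is an \emph{$S$-equivalence over $\cV$} if $S^{-1}E_\ast(f)$ is bijective for every spectrum-valued finitary localizing invariant $E$ over $\cV$.

\begin{lemma}\label{lem:formal}
\begin{itemize}
\item[(i)] $S$-equivalences satisfy two-out-of-three, and are stable under filtered colimits and extensions.
\item[(ii)] They are stable under $\cC\otimes_\cV-$, and under extension and restriction of scalars along a symmetric monoidal functor $\cV\to\cW$. (Over $\cW$ we use the image of $S$.)
\item[(iii)] If $f$ is an $S$-equivalence, then $S^{-1}E(f)$ is invertible for every finitary localizing invariant $E$, with any target.
\end{itemize}
\end{lemma}
\begin{proof}
Item (i) is clear. The operations in (ii) preserve exact sequences and filtered colimits, so composing an invariant with one of them gives an invariant.

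For (iii) we may assume that $E$ is universal. Efimov \cite[Thm.~3.1]{Ef} proved that its target is dualizable, that is, a retract of a compactly generated category by colimit-preserving functors. Hence the colimit-preserving functors from this target to spectra are jointly conservative.
\end{proof}

We call a morphism $\cY\to\cX$ an $S$-equivalence if $\perf(\cX)\to\perf(\cY)$ is one over $\perf(\cX)$. The same terminology applies to morphisms of equivariant commutative (or $E_\infty$) algebras. By Lemma \ref{lem:formal} and \eqref{eq:BFN}, these morphisms are stable under composition and \emph{arbitrary base change}. This is the reason for allowing coefficients.

\subsection{Derived fixed loci}\label{sub:fixed}
Let a diagonalizable group $H$ act on $X$. The derived (or homotopy) fixed locus is the functor
\[
X^{hH}(A):=\mathrm{Map}^H(\Spec(A),X)\,,
\]
where $H$ acts trivially on $\Spec(A)$. It commutes with fiber products. If $H$ is central in a group $G$ acting on $X$, then $G$ acts on $X^{hH}$ and $\iota\colon X^{hH}\to X$ is equivariant. If $X$ is smooth, then $X^{hH}=X^H$ is smooth. For all this, see \cite[App.~A]{AKLPR}.

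\begin{lemma}\label{lem:cells}
Let $G$ be diagonalizable, or split connected solvable over a field of characteristic zero. Let $H\subset G$ be central and diagonalizable, and let $X=\Spec(A)$ be an affine derived $G$-scheme. Then $X^{hH}=\Spec(A_\infty)$, where $A_\infty$ is the colimit of a sequence $A=A_0\to A_1\to\cdots$ in which each map is a push-out of a tensor product of augmentations
\[
\Sym(\chi[n])\too k\,,\qquad \chi\text{ moving},\ n\geq0\,.
\]
\end{lemma}
\begin{proof}
Form $A_{i+1}$ by using one such augmentation for each homotopy class of equivariant maps $\chi[n]\to A_i$ with $\chi$ moving and $n\geq 0$. Let $M$ be the summand of $A_\infty$ on which $H$ has non-trivial weights. Characters are compact in $\cD_{\mathrm{qc}}([\bullet/G])$, so $\mathrm{Hom}(\chi[n],M)=0$ for all characters $\chi$ and all $n\geq0$. The regular representation $\cO(G)$ is a filtered union of finite extensions of characters. Hence $\pi_nM=\pi_n\mathbf R\Gamma(G,\cO(G)\otimes M)=0$ for $n\geq0$. As $M$ is connective, $M=0$.

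If $H$ acts trivially on $A'$ and $\chi$ is moving, then $\mathrm{Map}^H(\Sym(\chi[n]),A')$ is contractible. Therefore $\mathrm{Map}^H(A,A')=\mathrm{Map}^H(A_\infty,A')=\mathrm{Map}(A_\infty,A')$.
\end{proof}

Now let $X$ be quasi-compact and separated, and let $W\to X$ be an $H$-equivariant affine Nisnevich cover. The map $W^{hH}\to X^{hH}$ is \'etale, since the fixed locus of $H$ on an affine \'etale $A$-scheme is open and closed. It is surjective, since the cover has equivariant sections over the strata $Z_i$. So $X^{hH}$ is a derived algebraic space, with truncation the closed subspace $X^H$. Thus $\iota$ is a closed immersion. Moreover $\iota^{hH}$ is invertible, as it is in the affine case.

\section{Concentration for a single cell}\label{sec:cells}
Let $k_0\subset\bbQ$ be obtained from $\bbZ$ by inverting the primes that are invertible in $k$. In this section we work over $k_0$ with graded, that is $\bbG_m$-equivariant, objects. Let $\chi$ be the free module of rank one in weight $1$, let $S_\chi\subset\bbZ[\chi^{\pm1}]$ be generated by the elements $1-\chi^m$ with $m\in\Pi$, and put $\Lambda_n:=\Sym(\chi[n])$.

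\begin{theorem}\label{thm:cell}
For every $n\geq0$, the augmentation $\Lambda_n\to k_0$ is an $S_\chi$-equivalence.
\end{theorem}

We will use \emph{shearing}, the functor that shifts the weight $w$ part of a graded complex by $-2w$. It is a symmetric monoidal autoequivalence which fixes the class of $\chi$. Hence it preserves and detects $S_\chi$-equivalences of graded $E_\infty$-algebras.

\subsection*{Translations are locally quasi-unipotent}
Let $\bbI:=\bigoplus_{i\geq0}k_0\binom ai\subset\bbQ[a]$ be the ring of integer-valued polynomials, and let $\tau$ be its automorphism $a\mapsto a+1$. Call an automorphism $\tau$ of an abelian group \emph{locally quasi-unipotent} if each element is killed by $(1-\tau^m)^n$ for some $m\in\Pi$ and $n\geq1$. This property passes to stable subgroups, quotients, extensions and filtered colimits.

\begin{proposition}\label{prop:unipotent}
Let $F$ be a spectrum-valued finitary localizing invariant of $k_0$-linear categories. Then $\tau$ is locally quasi-unipotent on $F_\ast(\perf(\bbI))$.
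\end{proposition}
\begin{proof}
There are $\tau$-equivariant exact sequences \cite{TT}
\begin{gather*}
\textstyle\bigoplus_p\perf_{(p)}(\bbI)\too\perf(\bbI)\too\perf(\bbQ[a])\,,\\
\cT\too\perf(\bbP^1_\bbQ)\too\perf(\bbQ[a])\,.
\end{gather*}
Here $p$ runs over the primes in $\Pi$, the subscript $(p)$ denotes support on $p=0$, and $\cT$ consists of the complexes supported at $\infty$. Since $\tau$ fixes $\cO$ and $\cO(-1)$, it acts trivially on $F_\ast(\bbP^1_\bbQ)$. It remains to treat $\perf_{(p)}(\bbI)$ and $\cT$.

For a $p$-torsion-free ring, $\perf_{(p)}$ is unchanged by $p$-adic completion. By Mahler's theorem, the completion of $\bbI$ is the ring of continuous functions $\bbZ_p\to\bbZ_p$. This is also the completion of $\mathrm{colim}_i\,\mathrm{Map}(\bbZ/p^i,k_0)$, compatibly with $\tau$. Since $\tau^{p^i}$ is the identity on the $i$-th term, the claim holds for $\perf_{(p)}(\bbI)$.

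The category $\cT$ is the bounded derived category of finite-dimensional $\bbQ$-vector spaces with a nilpotent operator $z=1/a$. Put $A_n:=\bbQ[t]/(t^n)$. Then $\cT=\mathrm{colim}_n\,\cD^b(\mathrm{mod}\,A_n)$. (This exhaustion is standard in the study of Nil groups; compare \cite{Sos}.) It suffices to show that $(1-\tau)^n$ kills the image of $F_\ast(\cD^b(\mathrm{mod}\,A_n))$.

Every object $K\in\perf_{(z)}(A_n[z])$ defines a functor $-\otimes_{A_n}K\colon\cD^b(\mathrm{mod}\,A_n)\to\cT$. The induced map on $F_\ast$ depends only on the class $[K]$ in $K_0$, and does so additively. After possibly replacing $\tau$ by its inverse, the canonical functor followed by $\tau^j$ is defined by
\[
K_j:=A_n[z]/(z-t_j)\,,\qquad t_j:=t/(1+jt)\,.
\]
The class $[K_j]$ is the image of the unit $z-t_j$ under the boundary homomorphism $K_1(A_n[z^{\pm1}])\to K_0(\perf_{(z)}(A_n[z]))$. Since $t^n=0$, the expression $\log(1-t_j/z)$ is a polynomial in $j$ of degree $<n$. Its $n$-th finite difference therefore vanishes, and so
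\[
\prod_{j=0}^n(z-t_j)^{(-1)^j\binom nj}=1\quad\text{in }A_n[z^{\pm1}]\,.
\]
Hence $\sum_j(-1)^j\binom nj[K_j]=0$, as required.
\end{proof}

\subsection*{A model for the exterior algebra}
Let $\cD$ be the derived category of those complexes of graded $k_0[N]$-modules, with $N$ of weight $-1$, on whose cohomology $N$ is locally nilpotent. It is symmetric monoidal for $\otimes_{k_0}$, with $N$ acting by the Leibniz rule. The invertible objects $\chi^i$, with $N=0$, are compact generators. Consequently, $\cD$ is the category of graded modules over the graded $E_\infty$-algebra of endomorphisms of its unit. The equivalence sends $M$ to the graded complex with weight $w$ part $\mathrm{fib}(N\colon M_w\to M_{w-1})$.

This endomorphism algebra is $k_0\oplus\chi[-1]$. A graded $E_\infty$-algebra which is $k_0$ in weight $0$ and vanishes outside weights $0$ and $1$ is determined by its weight $1$ part, being a weight truncation of the free algebra on it. So the endomorphism algebra is the shearing of $\Lambda_1=k_0\oplus\chi[1]$.

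A flat graded $k_0$-algebra $A$ with a locally nilpotent derivation $N$ of weight $-1$ is an algebra in $\cD$. We write $\perf_N(A)$ for its category of compact right modules, which is linear over $\perf_N(k_0)$. Consider the divided power algebra
\[
\Gamma:=\textstyle\bigoplus_{n\geq0}k_0\,y^{[n]}\,,\qquad y^{[n]}:=y^n/n!\,,\qquad N=d/dy\,.
\]
Here $N$ is surjective with kernel $k_0$, so $\Gamma$ corresponds to the augmentation. The case $n=1$ of Theorem \ref{thm:cell} thus says that
\begin{equation}\label{eq:u}
u\colon\perf_N(k_0)\too\perf_N(\Gamma)
\end{equation}
is an $S_\chi$-equivalence. Under the identification of $\perf_N(\Gamma)$ with perfect graded complexes, $u$ is the functor that forgets $N$.

\subsection*{The divided power Jordan plane}
Consider the $\bbQ$-algebra generated by $x^{\pm1}$ and $\theta$, with $x$ of weight $1$ and $\theta$ of weight $0$, subject to $\theta x=x(\theta+1)$. It has the derivation $N:=[x^{-1},-]$ and the automorphism $\sigma(b):=x^{-1}bx$. They commute, and
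\[
N(x^nf(\theta))=x^{n-1}(f(\theta)-f(\theta-1))\,,\qquad\sigma(x^nf(\theta))=x^nf(\theta+1)\,.
\]
Both preserve the subring
\[
J:=\textstyle\bigoplus_{n\geq0}\{x^nf(\theta)\mid f\in\bbI,\ \deg f\leq n\}\,.
\]
For $c\in\{-1,0\}$, put $y_c:=x(\theta+c)$. Then $N(y_c)=1$ and $y_c^{[n]}=x^n\binom{\theta+c+n-1}{n}$. So $y\mapsto y_c$ defines an embedding $j_c\colon\Gamma\to J$ of algebras in $\cD$. Denote its image by $\Gamma_c$. Comparing leading coefficients in $\theta$, we find
\begin{equation}\label{eq:basis}
J=\textstyle\bigoplus_{i\geq0}x^i\Gamma_c\,.
\end{equation}
In particular, the quotient by the ideal $xJ=Jx$ is a morphism $r\colon J\to\Gamma$ with $rj_c=\id$.

Fix a spectrum-valued finitary localizing invariant $E$ over $\perf_N(k_0)$. We abbreviate $E(\perf_N(A))$ to $E(A)$, and let algebra maps act by extension of scalars.

\begin{lemma}\label{lem:J}
The map $r\colon S_\chi^{-1}E_\ast(J)\to S_\chi^{-1}E_\ast(\Gamma)$ is bijective.
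\end{lemma}
\begin{proof}
The map $r$ is split surjective, so we must show that its kernel on $E_\ast(J)$ is $S_\chi$-torsion. Consider the exact sequence of $J$-bimodules $0\to xJ\to J\to\Gamma\to0$. It shows that $\Gamma$ is compact as a right $J$-module. The endofunctor $-\otimes_J\Gamma$ of $\perf_N(J)$ factors through $r$. Since $bx=x\sigma(b)$, the endofunctor $-\otimes_JxJ$ is $\chi\sigma$. By additivity,
\begin{equation}\label{eq:chisigma}
\chi\sigma=1\quad\text{on the kernel of }r\colon E_\ast(J)\to E_\ast(\Gamma)\,.
\end{equation}

Place $\bbI$ in weight $0$, with $N=0$. By Vandermonde's identity,
\[
\rho\colon J\too J\otimes\bbI\,,\qquad x^nf(\theta)\mapsto x^nf(\theta+a)
\]
is well defined. It is a morphism of algebras in $\cD$, it satisfies $\rho\sigma=(\id\otimes\tau)\rho$, and $a\mapsto0$ is a retraction of it. So $\rho$ embeds $E_\ast(J)$ in $E_\ast(J\otimes\bbI)$, taking $\sigma$ to $\tau$. Proposition \ref{prop:unipotent}, applied to $F=E(\perf_N(J)\otimes_{k_0}-)$, shows that $\sigma$ is locally quasi-unipotent on $E_\ast(J)$. By \eqref{eq:chisigma}, each element of the kernel of $r$ is then killed by some $(1-\chi^m)^n$ with $m\in\Pi$.
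\end{proof}

\begin{lemma}\label{lem:LT}
There is a cofiber sequence
\[
E(k_0)\xrightarrow{(u,-u)}E(\Gamma)\oplus E(\Gamma)\xrightarrow{(j_{-1},\,j_0)}E(J)\,.
\]
\end{lemma}
\begin{proof}
The formula for $y_c^{[n]}$ and Pascal's rule give, for $n\geq1$,
\begin{equation}\label{eq:pascal}
y_{-1}^{[n]}=y_0^{[n]}-xy_0^{[n-1]}\,,\qquad y_{-1}^{[n]}x=xy_0^{[n]}\,.
\end{equation}
Hence $M:=\Gamma_0\oplus x\Gamma_0\subset J$ is a $\Gamma_{-1}$-$\Gamma_0$-bimodule, and we can form the following algebra in $\cD$:
\[
P:=\begin{pmatrix}\Gamma_{-1}&M\\0&\Gamma_0\end{pmatrix}\subset\mathrm{Mat}_2(J)\,.
\]
We write right $P$-modules as rows $(Y',Y)$. The rows $P_1=(\Gamma_{-1},M)$ and $P_0=(0,\Gamma_0)$ give a semi-orthogonal decomposition of $\perf_N(P)$, whence $E(P)\simeq E(\Gamma)\oplus E(\Gamma)$. Put $Q:=P_1/P_0$ and consider
\begin{equation}\label{eq:exact}
\perf_N(k_0)\xrightarrow{-\otimes Q}\perf_N(P)\stackrel{\Phi}{\too}\perf_N(\mathrm{Mat}_2(J))\simeq\perf_N(J)\,,
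\end{equation}
where $\Phi$ is extension of scalars. These functors induce the two maps of the statement. So it suffices to prove that \eqref{eq:exact} is exact.

The right adjoint of $-\otimes Q$ sends $(Y',Y)$ to the fiber of the map $Y'\to Y$ given by multiplication by $1\in M$. For $Q$ itself this map is $\Gamma_{-1}\to M/\Gamma_0$. By \eqref{eq:pascal} it is surjective with kernel $k_0$. Hence $-\otimes Q$ is fully faithful. Also $\Phi(Q)=0$, because $\Phi$ takes the inclusion $P_0\subset P_1$ to the identity of $(J,J)$.

Let $\cL$ be the localizing subcategory of all $P$-modules generated by the objects $\chi^i\otimes Q$, and let $\Psi$ be restriction of scalars, the right adjoint of $\Phi$. By \eqref{eq:basis}, the module $\Psi\Phi(P_0)=(J,J)$ is the union of the submodules
\[
F_n:=\Big(\bigoplus_{i<n}x^i\Gamma_{-1},\ \bigoplus_{i\leq n}x^i\Gamma_0\Big)\,,\qquad F_0=P_0\,.
\]
Left multiplication by $x^n$ commutes with $N$ and identifies $\chi^n\otimes Q$ with $F_{n+1}/F_n$. So the cone of the unit $\id\to\Psi\Phi$ lies in $\cL$ when evaluated on $P_0$. The same holds on $Q$, hence on all modules, since the twists of $P_0$ and $Q$ generate.

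As $\Psi$ takes values in $\cL^\perp$, the unit is therefore invertible on $\cL^\perp$. As $\Psi$ is conservative, $\Phi$ identifies the quotient by $\cL$ with the category of $\mathrm{Mat}_2(J)$-modules. Passing to compact objects, we conclude that \eqref{eq:exact} is exact.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:cell}}
\emph{The case $n=0$.} Let $i$ be the inclusion of the origin in $\Spec(\Lambda_0)=\bbA^1$. There are cofiber sequences $\chi\otimes\Lambda_0\to\Lambda_0\to k_0$ of $\Lambda_0$-modules and $\chi[1]\to k_0\otimes_{\Lambda_0}k_0\to k_0$ of $(k_0\otimes_{\Lambda_0}k_0)$-modules. They give cofiber sequences of $[\bbA^1/\bbG_m]$-linear functors, which show that $i_\ast i^\ast$ and $i^\ast i_\ast$ both act as $1-\chi$.

\emph{The case $n=1$.} By Lemma \ref{lem:J}, after inverting $S_\chi$ both $j_{-1}$ and $j_0$ are inverse to $r$. The second map of Lemma \ref{lem:LT} thus becomes surjective on homotopy groups, with kernel the antidiagonal. Hence the functor \eqref{eq:u} is an $S_\chi$-equivalence.

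\emph{The case $n\geq2$.} We first present $\Gamma$ as an infinite complete intersection. Let $A$ be the polynomial algebra on variables $y_q$ of weight $q$, where $q$ is $1$ or a prime power in $\Pi$. Let $A'$ be the polynomial algebra on variables $w_q$ of weight $q$, for the same $q\neq1$. Define $A'\to A\to\Gamma$ by
\[
w_{p^i}\mapsto p\,y_{p^i}-y_{p^{i-1}}^{\,p}\,,\qquad y_1\mapsto y\,,\qquad y_{p^i}\mapsto y^{p^i}/p^{(p^i-1)/(p-1)}\,.
\]
The image of $y_{p^i}$ is $y^{[p^i]}$ times an integer prime to $p$.

We claim that $A\otimes_{A'}k_0\to\Gamma$ is an equivalence. Both sides are perfect over $k_0$ in each weight, so we may check this over $\bbQ$ and over $\bbF_p$ for the primes $p\in\Pi$. Over $\bbQ$ the relations successively eliminate all variables except $y_1$. Over $\bbF_p$ the relations attached to the other primes eliminate the corresponding variables. The remaining relations form the regular sequence $(y_{p^i}^{\,p})_{i\geq0}$, which gives the standard presentation of $\Gamma/p$. This proves the claim.

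Let $\Sigma C:=k_0\otimes_Ck_0$ be the suspension of an augmented graded $E_\infty$-algebra $C$. It preserves colimits, and $\Lambda_n=\Sigma^n\Lambda_0$. The homotopy ring of $\Lambda_2$ is a divided power algebra on a class of degree $2$ and weight $1$. So the shearing of $\Lambda_2$ is the discrete ring $\Gamma$, and that of $\Lambda_n$ is $\Sigma^{n-2}\Gamma$. By the claim, $A'\to A\to\Gamma$ is a cofiber sequence of augmented algebras. Hence the augmentation factors as
\[
\Sigma^{n-2}\Gamma\too\Sigma^{n-2}\Gamma\otimes_{\Sigma^{n-2}A}k_0\simeq\Sigma^{n-1}A'\too k_0\,.
\]
The algebras $\Sigma^{n-2}A$ and $\Sigma^{n-1}A'$ are tensor products of algebras $\Sym(\chi^q[j])$ with $j<n$ and $q\in\Pi$. The augmentation of $\Sym(\chi^q[j])$ is obtained from that of $\Lambda_j$ by the extension of scalars $\chi\mapsto\chi^q$, which maps $S_\chi$ into itself. By induction it is an $S_\chi$-equivalence. Each of the two displayed arrows is a filtered colimit of finite compositions of push-outs of such augmentations. Lemma \ref{lem:formal} concludes the proof. \qed

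\section{Proofs}
The following proposition globalizes Theorem \ref{thm:cell}.

\begin{proposition}\label{prop:global}
Let $H\subset G$ be as in Lemma \ref{lem:cells} and $[X/G]$ as in \S\ref{sub:stacks}. Suppose that $\perf([X/G])$ is built, by extensions and filtered colimits, from $[W/G]$-linear categories, for various equivariant maps $W\to X$ with $W$ affine. Then $[X^{hH}/G]\to[X/G]$ is an $\tS_H$-equivalence.
\end{proposition}
\begin{proof}
Suppose first that $X$ is affine. A moving character $G\to\bbG_m$ maps $S_\chi$ into $\tS_H$. By Theorem \ref{thm:cell} and base change, each single cell attachment in Lemma \ref{lem:cells} is an $\tS_H$-equivalence. The claim follows by taking compositions and filtered colimits.

In general, call an $[X/G]$-linear category $\cC$ \emph{concentrated} if
\[
\cC\too\cC\otimes_{\perf([X/G])}\perf([X^{hH}/G])
\]
is an $\tS_H$-equivalence. This property is stable under extensions and filtered colimits. So it suffices to prove it for a $[W/G]$-linear category $\cC$, with $W$ affine.

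The derived scheme $W':=W\times_XX^{hH}$ is affine, and $(W')^{hH}=W^{hH}$ by \S\ref{sub:fixed}. The affine case applies to both $W^{hH}\to W$ and $W^{hH}\to W'$. By two-out-of-three, $\perf([W/G])\to\perf([W'/G])$ is an $\tS_H$-equivalence over $\perf([W/G])$. Tensoring with $\cC$ and using \eqref{eq:BFN}, we find that $\cC$ is concentrated.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
The first term of each sequence \eqref{eq:scallop} is $[W/G]$-linear. So Proposition \ref{prop:global} applies, and Lemma \ref{lem:formal}(iii) gives the result. \qed

\subsection*{Proof of Theorem \ref{thm:nonabelian}}
Here $\Pi=\{1\}$. We prove (i) in three steps. Let $B=T\ltimes U$ be the upper triangular Borel subgroup of $G$. Then $B_0:=B\cap L$ is a Borel subgroup of $L$, in which $H$ is central.

\emph{Step 1: $[X^{hH}/B_0]\to[X/B_0]$ is an $S_H$-equivalence.} By base change from the schematic closure, we may assume that $X$ is closed in $\bbP(V)$. A $B_0$-stable flag stratifies $\bbP(V)$ by affine spaces $C$, each closed in a stable open $O$. Thus $\perf([\bbP(V)/B_0])$ is an iterated extension of the categories $\perf_C([O/B_0])$. Since $O$ is smooth, the Artin--Rees lemma gives
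\[
\perf_C([O/B_0])\simeq\mathrm{colim}_m\,\cD^b(\mathrm{coh}([C_m/B_0]))\,,
\]
where $C_m$ is the $m$-th infinitesimal neighborhood of $C$. Now tensor with $\perf([X/B_0])$ over $\perf([\bbP(V)/B_0])$. The $m$-th term becomes $[W/B_0]$-linear for the affine derived scheme $W=C_m\times_{\bbP(V)}X$. So Proposition \ref{prop:global} applies.

\emph{Step 2: $[X/B_0]\to[X/B]$ is an $S_H$-equivalence.} Let $\mathrm{Aff}=\bbG_m\ltimes\bbG_a$ be the group of affine transformations of $\bbA^1$. Over $\bbQ$, the category $\cD$ of \S\ref{sec:cells} is $\cD_{\mathrm{qc}}([\bullet/\mathrm{Aff}])$, and $\Gamma=\cO(\bbA^1)$. The fact that \eqref{eq:u} is an $S_\chi$-equivalence therefore says that $[\bbA^1/\mathrm{Aff}]\to[\bullet/\mathrm{Aff}]$ is one.

Choose normal subgroups $1=U_0\subset\dots\subset U_r=U$ of $B$ such that $U_i$ is generated by $U_{i-1}$ and one root subgroup, with root $\alpha_i$. Put $B_i:=B_0U_i$. If $\alpha_i$ is trivial on $H$, then $B_i=B_{i-1}$. Otherwise $B_i/B_{i-1}\simeq U_i/U_{i-1}\simeq\bbA^1$, and $B_i$ acts on it by affine transformations with linear part $\alpha_i$. In this case $[X/B_{i-1}]\to[X/B_i]$ is a base change of $[\bbA^1/\mathrm{Aff}]\to[\bullet/\mathrm{Aff}]$ under which $\chi$ pulls back to $\alpha_i^{\pm1}$. Hence it is an $S_H$-equivalence. Since $B_r=B$, Step 2 follows.

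\emph{Step 3.} By Steps 1 and 2, $S_H^{-1}E_\ast([X/B])\simeq S_H^{-1}E_\ast([X^{hH}/B_0])$. The map $[X/B]\to[X/G]$ is an iterated projective bundle. The resulting $[X/G]$-linear semi-orthogonal decomposition is indexed by characters that form a basis of $R(T)$ over $R(G)$. Thus $E_\ast([X/B])\simeq E_\ast([X/G])\otimes_{R(G)}R(T)$. As $L$ is also a product of general linear groups, $E_\ast([X^{hH}/B_0])\simeq E_\ast([X^{hH}/L])\otimes_{R(L)}R(T)$. This proves (i).

For (ii) we use the change of groups argument of Edidin and Graham. They prove the following facts about complex linear algebraic groups \cite[Props.~2.3, 2.5 and 2.8]{EG1}:
\begin{itemize}
\item restriction to a closed subgroup is a finite map of complexified representation rings;
\item the maximal ideals of $R(G)\otimes\bbC$ correspond to the semisimple conjugacy classes;
\item $G$ embeds in a product of general linear groups $G'$ in such a way that the $G'$-conjugacy class of $g$ meets $G$ in a single $G$-conjugacy class.
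\end{itemize}
We may assume that $g$ lies in the diagonal torus $T$ of $G'$. Let $L$ be its centralizer in $G'$, so that $Z=L\cap G$. These facts, and the centrality of $g$ in $L$, give
\begin{equation}\label{eq:completions}
\hR(G)_g=R(G)\otimes_{R(G')}\hR(G')_g\,,\qquad\hR(Z)_g=R(Z)\otimes_{R(L)}\hR(L)_g\,.
\end{equation}
The stabilizer of $g$ in the Weyl group of $G'$ is the Weyl group of $L$. Hence $\hR(G')_g=\hR(L)_g$, and $\hR(T)_g$ is faithfully flat over this ring.

Put $X':=G'\times^GX$. It is a subscheme of the smooth quasi-projective variety $G'\times^G\bbP(V)$, so it embeds equivariantly in the projectivization of a representation of $G'$ \cite{Sum}. By the choice of $G'$, the smooth scheme $(G'/G)^{hH}$ is the single orbit $L/Z$. The fiber of $(X')^{hH}\to L/Z$ over the base point is $X^{hH}$. Thus
\[
[X'/G']=[X/G]\,,\qquad[(X')^{hH}/L]=[X^{hH}/Z]\,.
\]
No element of $S_H$ vanishes at $g$. So we may apply (i) to $X'$, extend scalars to $\hR(T)_g$, and descend to $\hR(L)_g$. In view of \eqref{eq:completions}, this is (ii). \qed

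\subsection*{Proof of Theorem \ref{thm:lci}}
We first observe that the argument of \cite{TV} survives base change. Let $Y$ be a smooth separated $G$-scheme of finite type, and let $\cN$ be the conormal bundle of $i\colon Y^H\hookrightarrow Y$. Thomason proved that, after inverting $S_H$, the class $\lambda_{-1}(\cN)$ is a unit and $i^\ast$ is bijective on equivariant $K_0$ \cite[Thm.~2.1, Lems.~3.2 and 3.3]{Tho}. Hence there exist $s\in S_H$ and $\beta\in K_0([Y^H/G])$ with $\lambda_{-1}(\cN)\beta=s$ and $i_\ast\beta=s$.

Put $\psi:=i_\ast(\beta\cdot-)$. The projection formula gives $\psi i^\ast=s$. The kernel of $i^\ast i_\ast$ is the structure sheaf of $Y^H\times_YY^H$, whose homotopy sheaves are the $\bigwedge^j\cN$. Its Postnikov filtration gives $i^\ast\psi=s$. Both identities hold in Grothendieck groups of \emph{$[Y/G]$-linear} functors. By \eqref{eq:BFN} they persist under base change along any equivariant map $X'\to Y$ with $X'$ quasi-compact and separated. Therefore
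\begin{equation}\label{eq:basechange}
S_H^{-1}E([X'/G])\isoto S_H^{-1}E([(X'\times_YY^H)/G])
\end{equation}
as ind-objects, for every additive invariant $E$.

Now let $X\subset Y$ be the zero locus of a section of the vector bundle $V$. As in the virtual localization formula \cite{GP}, decompose $V|_{Y^H}=V^H\oplus V'$ into its fixed and moving parts. The restricted section takes values in $V^H$, and $X^{hH}=Y^H\times_{V^H}Y^H$. Consequently,
\[
X_1:=X\times_YY^H\simeq X^{hH}\times_{V'}(V')^H\,,
\]
where $X^{hH}$ maps to the smooth $G$-scheme $V'$ through the zero section. By \eqref{eq:basechange}, both $X_1\to X$ and the projection $X_1\to X^{hH}$ induce isomorphisms of ind-objects. The canonical map $X^{hH}\to X_1$ is a section of this projection, so it induces an isomorphism too. \qed

\subsection*{Proof of Theorem \ref{thm:sharp}}
(i) Give $x$ and $y$ the weights $1$ and $-1$. The curve is $\bbA^2\times_{\bbA^1}\bullet$, with trivial action on $\bbA^1$. So $X^{hG}=\bullet\times_{\bbA^1}\bullet$, whereas $X^G=\bullet$. Since $HH_1(X^{hG})\neq0=HH_1(\bullet)$, the claim follows from Example \ref{ex:HG}.

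(ii) Let $A_\pm:=k\oplus V_\pm$ be the square-zero algebra with $V_\pm$ of dimension $2$ and weight $\pm1$. Put $A:=A_+\otimes A_-$ and $X:=\Spec(A)$. For $A_+$, the construction of Lemma \ref{lem:cells} needs only cells of positive weight, and these do not change the weight zero part. So $\Spec(A_+)^{hG}=\bullet$. The same holds for $A_-$, and hence for $X$.

Let $\overline{HH}_\ast$ be the kernel of the split surjection $HH_\ast([X/G])\to HH_\ast([\bullet/G])$. We claim that no single $s\in S_G$ kills $\overline{HH}_\ast$. The category $\perf([X/G])$ is generated by the objects $\chi^i\otimes A$. The Hochschild complex of the full subcategory on these objects is free over $k[\chi^{\pm1}]$. Its specialization at $\chi=\zeta$ is the weight zero part of the Hochschild complex of $A$ twisted by the automorphism $\zeta^{\pm1}\in G(k)$.

Let $\ell$ be odd. In weight $\pm\ell$, the normalized twisted complex of $A_\pm$ is
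\[
V_\pm^{\otimes\ell}\xrightarrow{\,1-\zeta'c\,}V_\pm^{\otimes\ell}\,,\qquad\zeta'\in\{\zeta,\zeta^{-1}\}\,,
\]
where $c$ is the cyclic permutation. Every $\ell$-th root of unity is an eigenvalue of $c$. By the K\"unneth formula, the reduced complex thus has non-zero homology at every root of unity $\zeta$ of odd order. An element $s$ killing $\overline{HH}_\ast$ would vanish at all these $\zeta$, which is impossible. This proves the claim.

It follows that the reduced part of the ind-object $S_G^{-1}HH([X/G])$ is non-zero. Moreover, since $S_G$ is countable, $\prod_\bbN\overline{HH}_\ast$ is not $S_G$-torsion. So concentration fails for the localizing invariant $\prod_\bbN\bigoplus_{n\in\bbZ}HH[n]$.

(iii) and (iv). Let $X:=\Spec(\Lambda_1\otimes_{k_0}k)$, so that $X^{hH}=\bullet$. We identify $\iota^\ast$ with the functor \eqref{eq:u} over $k$. Put
\[
J':=\textstyle\bigoplus_{n\in\bbZ}\{x^nf(\theta)\mid f\in\bbI\}\otimes_{k_0}k\,,\qquad\cC:=\perf_N(J')\,.
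\]
The generators $\chi^i\otimes J'$ of $\cC$ are all isomorphic, because $x$ is invertible. The map $N\colon J'_0\to J'_{-1}$ is surjective with kernel $k$. So $\cC\simeq\perf(k)$, and $1-\chi$ kills all its additive invariants. On the other hand, the restriction $\cC'$ of $\cC$ to the fixed locus is the category of perfect graded $J'$-modules. This is $\perf(\bbI\otimes_{k_0}k)$, with $\chi$ acting as $\tau^{\pm1}$.

In characteristic $p$, the ring $\bbI\otimes_{k_0}k$ consists of the locally constant functions $\bbZ_p\to k$. So $K_0(\cC')$ is the group of locally constant functions $\bbZ_p\to\bbZ$. The indicator function of $p^i\bbZ_p$ has annihilator $(1-\chi^{p^i})$ in $\bbZ[\chi^{\pm1}]$. Taking $E=K(\cC\otimes_{[X/G]}-)$ proves (iv).

In characteristic zero, $\cC'=\perf(k[a])$. Let $E$ be the $K$-theory of the category of pairs consisting of an object of $\cC\otimes_{[X/G]}-$ and an endomorphism of it. This is a finitary additive invariant. The classes of the pairs $(k[a],a+j)$, for $j\in\bbZ$, are linearly independent, because their characteristic polynomials are multiplicatively independent. So no non-zero element of $\bbZ[\chi^{\pm1}]$ kills the class of $(k[a],a)$. This proves (iii). \qed

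\end{document}
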